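\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Short Proofs for Dynamic Membership to Regular Tree Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{dynamic membership problem} for a regular tree language $L$ asks us to keep track of whether a tree is in $L$ while its nodes are relabeled. The main theorem of Amarilli, Barloy, Jachiet, and Paperman (MFCS 2025) concerns languages with a neutral letter. It says that, under the prefix-$U_1$ conjecture, constant update time is possible exactly for the \emph{almost-commutative} languages.

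Our first contribution is a short proof of this theorem. Its difficult step is to show that a language is almost-commutative when its monoid of contexts is in the class ZG. We derive this from one pumping argument and one observation on permutations of a finite set. The threshold that separates rare from frequent letters drops from doubly exponential to singly exponential.

Our second contribution is a short proof of the other main result of that paper, namely, that every regular tree language can be maintained in time $O(\log n/\log\log n)$ per update.
\end{abstract}

\section{Introduction}

\emph{Regular tree languages} describe the properties of labeled trees that a finite automaton can check. One check takes linear time, which is too slow if it must be repeated whenever a label changes. The \emph{dynamic membership problem} asks for a data structure that keeps the answer up to date. We consider it for a fixed language, on a RAM with logarithmic word size.

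For words, Frandsen, Miltersen, and Skyum~\cite{FMS} showed that $O(\log n/\log\log n)$ time per update always suffices. This is optimal for some languages, by a lower bound of Fredman and Saks~\cite{FS}. Amarilli, Jachiet, and Paperman~\cite{AJP} identified the word languages that allow constant time, assuming the hardness of a problem called \emph{prefix-$U_1$}. With a neutral letter, these are the languages whose syntactic monoid satisfies the \emph{ZG equation} $x^{\omega+1}y=yx^{\omega+1}$.

Amarilli, Barloy, Jachiet, and Paperman~\cite{ABJP} extended the general upper bound to forests. Their main theorem~\cite[Theorem~6.2]{ABJP} states that, under the same assumption, a regular forest language with a neutral letter can be maintained in constant time iff it is \emph{almost-commutative}. An earlier version appears in Barloy's thesis~\cite{Barloy}, and we know of no other proof.

Most of the work in~\cite{ABJP} goes into showing that a language is almost-commutative if its monoid $V$ of contexts is in ZG. That proof establishes seven auxiliary identities of forest algebras, some through a result on words~\cite{AP}, and then a normal form for idempotent forests. It next uses a Ramsey theorem for monoids~\cite{Jecker} to extract idempotent factors one at a time, until one of them contains a frequent letter. Here ``frequent'' means occurring at least $|V|^{5|V|^{6|V|}}$ times.

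Our first contribution is a proof of the main theorem that needs none of these steps. We view contexts as maps on the finite set $H$ of syntactic classes of forests. If a letter $a$ occurs $2^{|H|}$ times in a forest, then pumping puts the class of the forest in the image of an idempotent context that contains $a$. A short computation shows that the map ``add a root labeled $a$'' \emph{permutes} this image (Lemma~\ref{lem:absorb}). The characterization follows quickly. We also prove the hardness part directly, without calling on the classification of word languages. Beyond the Myhill--Nerode theorem, the only result that we use without proof is the Fredman--Saks bound, on which~\cite{ABJP} also depends through~\cite{AJP}.

Our second contribution is to simplify the general $O(\log n/\log\log n)$ bound~\cite[Theorem~4.1]{ABJP}. In place of a recursive clustering, we balance the tree once and tabulate slices of height $\Theta(\log\log n)$.

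Several ingredients are due to others. The plan of pumping, creating a factor $a^\omega$, and using it to collect the occurrences of $a$ is that of Amarilli and Paperman for words~\cite[Claim~3.9]{AP}. The collecting step and the final partition into finitely many classes also appear in~\cite{ABJP}. We pump in the manner of Ogden's lemma~\cite{Ogden}. The new step is the permutation argument, which lets the plan for words go through on forests. The constant-time algorithm and the padding of contexts by neutral letters follow~\cite{ABJP}, and the two reductions from prefix problems follow~\cite{FMS,AJP}. For the general bound, we combine tree contraction~\cite{MR,ADKP} with tabulation as in~\cite{FMS}. Balanced formulas for forests are well known; see, e.g.,~\cite{KMN}.

\paragraph{Paper structure.}
Sections~\ref{sec:prelim} and~\ref{sec:algebra} set up notation. Section~\ref{sec:general} proves the general upper bound, and nothing later depends on it. The main theorem occupies Section~\ref{sec:upper} (the algorithm) and Section~\ref{sec:lower} (the converse). Section~\ref{sec:conclusion} lists open questions.

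\section{Preliminaries}
\label{sec:prelim}

\paragraph{Forests and contexts.}
Fix a finite alphabet $\Sigma$. A \emph{forest} is a finite sequence of ordered, unranked trees with labels in $\Sigma$. We write $\epsilon$ for the empty forest, $+$ for concatenation, and $a(F)$ for the tree made of a root labeled $a$ above the forest $F$. Every nonempty forest has a unique decomposition $a(F_1)+F_2$. The number of nodes of $F$ is $|F|$, and the number labeled $a$ is $|F|_a$.

A \emph{context} $C$ is a forest in which one leaf is a hole $\square$. Substituting a forest $F$ or a context $D$ for the hole gives $C(F)$ or $C(D)$. We write $C^k$ for $k$ nested copies of $C$.

To \emph{remove} a node is to put the sequence of its child subtrees in its place. For $\Gamma\subseteq\Sigma$, the \emph{projection} $\pi_\Gamma(F)$ results from removing all nodes whose label is outside $\Gamma$.

\paragraph{Forest languages.}
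Given a set $L$ of forests, write $F\equiv G$ if $C(F)\in L\Leftrightarrow C(G)\in L$ for every context $C$. By the Myhill--Nerode theorem for forests~\cite{BW}, $L$ is \emph{regular} iff $\equiv$ has finitely many classes. The reader may take this as the definition. Tree languages are a special case of forest languages.

\paragraph{Dynamic membership.}
The regular language $L$ is fixed. We receive a forest with $n$ nodes and preprocess it in time $O(n)$. Each \emph{update} then changes the label of a given node, after which we must report whether the forest is in $L$. We measure the worst-case time per update on a unit-cost RAM with words of $\Theta(\log n)$ bits.

\section{Forest Algebras}
\label{sec:algebra}

Of the syntactic forest algebra of $L$~\cite{BW}, we need only the following concrete description. Let $H$ be the finite set of classes $[F]$ of $\equiv$. The class of a forest determines whether it is in $L$. Each context $C$ induces a map $[C]\colon H\to H$ that sends $[F]$ to $[C(F)]$. These maps form a finite monoid $V$ under composition, the \emph{vertical monoid}, with $[C][D]=[C(D)]$ and identity $1=[\square]$.

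We also write $a$ for the map $[a(\square)]$, and $\epsilon$ for the class $[\epsilon]$. Two facts will be used:
\begin{itemize}
\item[(F1)] Every $h\in H$ equals $w\epsilon$ for some $w\in V$. Indeed, $[F]=[F+\square]\,\epsilon$.
\item[(F2)] If $a$ occurs in $F$, then $[F]=paq\,\epsilon$ for some $p,q\in V$. Indeed, write $F=P(a(G))$, take $p=[P]$, and apply (F1) to $[G]$.
\end{itemize}
As $V$ is finite, we can fix $\omega\geq1$ such that $v^{2\omega}=v^\omega$ for all $v\in V$. For $k\geq\omega$, the power $v^k$ then depends only on $v$ and $k\bmod\omega$.

\section{Maintaining Regular Languages in $O(\log n/\log\log n)$}
\label{sec:general}

We begin with the bound that holds for all regular languages.

\begin{theorem}[\cite{ABJP}]
\label{thm:general}
Every regular forest language has dynamic membership in $O(\log n/\log\log n)$.
\end{theorem}

\paragraph{Balancing.}
The first step is standard tree contraction.

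\begin{lemma}
\label{lem:balance}
Given a forest $F$ with $n$ nodes, we can build in time $O(n)$ a formula over $V$ of depth $O(\log n)$ whose value $v$ satisfies $v\epsilon=[F]$ for every labeling of $F$. Its gates compute two fixed operations $V^4\to V$. Its inputs are copies of $1$ and the labels of the nodes, each node being used once.
\end{lemma}

\begin{proof}
Concatenating with a fixed forest is applying a context, so $+$ is well defined on $H$. The decomposition $a(F_1)+F_2$ turns $F$ into a full binary tree that computes $[F]$ from the bottom up. Its leaves output $\epsilon$, and its $n$ internal nodes compute $(h_1,h_2)\mapsto ah_1+h_2$, where $a$ is the label of the node. Add an edge above the root. Each edge will carry a formula, initially $1$, whose value is applied to the class that travels up the edge.

Consider a leaf whose parent has label $a$. Let the edges above, to the left of, and to the right of the parent carry $v_0,v_1,v_2$. To \emph{shunt} the leaf, delete it and its parent, and replace these three edges by one edge carrying
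\[
h\mapsto v_0(av_1\epsilon+v_2h)\qquad\text{or}\qquad h\mapsto v_0(av_1h+v_2\epsilon),
\]
for a left or a right leaf respectively. This preserves the output of the tree. Both maps are induced by contexts, and as functions of $(v_0,a,v_1,v_2)$ they define our two gates.

In each round, greedily choose a maximal set of leaves whose parents are distinct and pairwise nonadjacent, and shunt them all. These shunts use disjoint edges, so the maximal depth of the formulas grows by at most one. Each chosen leaf excludes at most three others, so at least a quarter of the leaves disappear. After $O(\log n)$ rounds, of total cost $O(n)$, one leaf and one edge remain. That edge carries the required formula.
\end{proof}

\paragraph{Tabulation.}
It remains to cross many levels of the formula in one step.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $n$ is large. Let $t=\lceil\frac14\log_2\log_2 n\rceil$. Cut the formula into blocks, starting a new block at each gate whose distance from the root is a multiple of $t$. A block has at most $4^t=O(\sqrt{\log n})$ inputs, and fewer gates. Written in prefix notation with the current values of its inputs, it takes $O(\sqrt{\log n})$ bits, which we store in one word. In time $2^{O(\sqrt{\log n})}=O(n)$, we tabulate the values of all formulas of this length. We also record, for each label and each non-root block, the position where its value is stored in the block above.

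An update rewrites one symbol of one block, looks up the new value of that block, and continues in the block above. It reaches the root after $O(\log n/t)$ constant-time steps, and then $v\epsilon$ gives the answer.
\end{proof}

\section{Maintaining Almost-Commutative Languages in $O(1)$}
\label{sec:upper}

We now turn to the main theorem, starting with the class of languages introduced in~\cite{ABJP}.

\begin{definition}
A forest language is \emph{regular-commutative} if it is regular and the membership of $F$ depends only on the numbers $|F|_a$ for $a\in\Sigma$. It is \emph{virtually-singleton} if it equals $\{F\mid\pi_\Gamma(F)=E\}$ for some $\Gamma\subseteq\Sigma$ and some forest $E$ over $\Gamma$. The \emph{almost-commutative} languages are the finite Boolean combinations of languages of these two kinds.
\end{definition}

\begin{theorem}[\cite{ABJP}]
\label{thm:upper}
Every almost-commutative language has dynamic membership in $O(1)$.
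\end{theorem}

\begin{proof}
We can run constantly many data structures side by side, so it suffices to treat the two kinds of languages.

For a regular-commutative language over $\{a_1,\dots,a_s\}$, maintain the counts $k_i=|F|_{a_i}$. The answer for $F$ is the answer for a path with the same counts, whose class is $a_1^{k_1}\cdots a_s^{k_s}\epsilon$. We compute this class in constant time, replacing each $k_i\geq\omega$ by $\omega+(k_i\bmod\omega)$.

For the language $\{F\mid\pi_\Gamma(F)=E\}$, precompute the times at which a depth-first traversal enters and leaves each node. Maintain an unordered doubly-linked list of the nodes with a label in $\Gamma$, along with its length and a pointer from each such node to its cell. If the length is not $|E|$, reject. Otherwise, sort the $2|E|$ entry and exit times of the listed nodes, which takes constant time. This gives the labeled bracket sequence of $\pi_\Gamma(F)$, which we compare to that of $E$.
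\end{proof}

\section{Lower Bound for Languages with a Neutral Letter}
\label{sec:lower}

This section proves the converse of Theorem~\ref{thm:upper}. We state the result, then show that the ZG equation characterizes the almost-commutative languages, and last show that constant update time forces this equation.

\paragraph{Hypotheses and statement.}
A letter $c$ is \emph{neutral} for $L$ if $F\in L\Leftrightarrow\pi_{\Sigma\setminus\{c\}}(F)\in L$ for every forest $F$.

We use two problems in which a sequence $b_1,\dots,b_n$ is updated one entry at a time and a query gives an index $i\geq1$. In \emph{prefix-$U_1$}, the entries are bits, and the query asks whether one of $b_1,\dots,b_i$ is $1$. In \emph{prefix-$\mathbb Z_d$}, the entries are in $\{0,\dots,d-1\}$, and the query asks for $(b_1+\dots+b_i)\bmod d$.

\begin{conjecture}[{\cite[Conjecture~2.3]{AJP}}]
\label{conj}
Prefix-$U_1$ cannot be solved in $O(1)$ time per operation in our RAM model.
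\end{conjecture}

\begin{theorem}[{\cite{FS,FMS}; stated in this form in~\cite[Section~2]{AJP}}]
\label{thm:fs}
For each fixed $d\geq2$, prefix-$\mathbb Z_d$ requires worst-case time $\Omega(\log n/\log\log n)$ per operation, whatever the preprocessing time.
\end{theorem}

Here is the main theorem.

\begin{theorem}[{\cite[Theorem~6.2]{ABJP}}]
\label{thm:main}
Assume Conjecture~\ref{conj}. A regular forest language with a neutral letter has dynamic membership in $O(1)$ if and only if it is almost-commutative.
\end{theorem}

\paragraph{Algebraic characterization.}
An element of $V$ is \emph{central} if it commutes with all elements of $V$. The monoid $V$ is \emph{in ZG} if $x^{\omega+1}$ is central for each $x\in V$. In that case $x^k=(x^{\omega+1})^k$ is central for every $k\geq\omega$. The following result needs neither the conjecture nor a neutral letter.

\begin{theorem}[{\cite[Theorem~6.4]{ABJP}}]
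\label{thm:zg}
A regular forest language is almost-commutative if and only if its vertical monoid $V$ is in ZG.
\end{theorem}

Let $N=2^{|H|}$, and call a letter $a$ \emph{frequent} in $F$ if $|F|_a\geq N$. The proof rests on a single lemma.

\begin{lemma}
\label{lem:absorb}
If $V$ is in ZG and $a$ is frequent in $F$, then $a^\omega[F]=[F]$.
\end{lemma}

\begin{proof}
\emph{Step 1: pumping.} Any forest with $k\geq1$ occurrences of $a$ can be written as $C(G)$ with $\lfloor k/2\rfloor\leq|G|_a<k$. Indeed, among its decompositions $C'(K)$ with $|K|_a=k$, choose one with $|K|$ minimal, and write $K=b(K_1)+K_2$. By minimality, $K_1$ and $K_2$ each have fewer than $k$ occurrences of $a$. Together they have at least $k-1$, so one of them can serve as $G$.

Applying this $|H|$ times, starting from $F$, gives $|H|+1$ nested forests with strictly decreasing numbers of $a$'s. Two of them are in the same class. Hence $F=C(D(G))$, where $[D][G]=[G]$ and the context $D$ contains $a$. The map $e=[D]^\omega$ is a central idempotent, and
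\[
[F]=[C]\,e\,[G]=e\,[C][G]\in eH .
\]
It therefore suffices to show that $a^\omega$ is the identity on the set $eH$.

\emph{Step 2: $a$ permutes $eH$.} The forest $D^\omega(\epsilon)$ contains $a$. By (F2), we have $e\epsilon=u\epsilon$ for some $u=paq$ with $p,q\in V$. Then $u$ fixes $e\epsilon$, because
\[
ue\epsilon=eu\epsilon=ee\epsilon=e\epsilon .
\]
By (F1), every element of $eH$ has the form $ew\epsilon$ with $w\in V$. As $e$ and $u^\omega$ are central,
\[
u^\omega ew\epsilon=w\,u^\omega e\epsilon=we\epsilon=ew\epsilon .
\]
So $(paq)^\omega$ is the identity on $eH$. Each of $p,a,q$ maps $eH$ into itself, since it commutes with $e$. When a composition of maps from a finite set to itself is a permutation, so is each of the maps. Thus $a$ permutes $eH$. On this set, $a^\omega$ is then an idempotent permutation, that is, the identity.
\end{proof}

Step~2 is where forests differ from words. The $a$'s of $D$ need not lie above the hole, as in $D=a(\epsilon)+\square$, so $a(\square)$ need not be a factor of $D$. In passing from $e$ to $u$, we close the hole and open a new one below an $a$.

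\begin{proof}[Proof of Theorem~\ref{thm:zg}]
Suppose that $V$ is in ZG. For every context $P$, forest $G$, and $k\geq\omega$, centrality gives
\[
a^k\,[P(a(G))]=[P]\,a^{k+1}[G]=a^{k+1}\,[P(G)] .
\]
So we can remove the nodes labeled $a$ one by one, raising the exponent each time. When $a$ is frequent in $F$, Lemma~\ref{lem:absorb} lets us start this process, and we get
\[
[F]=a^\omega[F]=a^{\omega+|F|_a}\,[\pi_{\Sigma\setminus\{a\}}(F)] .
\]
The other frequent letters are still frequent in the projection. Repeating the argument over the set $A$ of frequent letters of $F$ yields
\[
[F]=\Big(\prod_{a\in A}a^{\omega+|F|_a}\Big)\,[\pi_{\Sigma\setminus A}(F)] .
\]
Hence the membership of $F$ in $L$ depends only on its \emph{signature}, which consists of the set $A$, the residues $r_a=|F|_a\bmod\omega$ for $a\in A$, and the forest $E=\pi_{\Sigma\setminus A}(F)$. Each letter occurs fewer than $N$ times in $E$, so there are finitely many signatures. The forests $G$ with the same signature as $F$ are those that satisfy both
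\[
\pi_{\Sigma\setminus A}(G)=E
\qquad\text{and}\qquad
|G|_a\geq N,\quad |G|_a\bmod\omega=r_a\quad\text{for all }a\in A .
\]
The first condition is virtually-singleton and the second is regular-commutative. As $L$ is a finite union of such sets, it is almost-commutative.

The converse is not needed for Theorem~\ref{thm:main}, but it is quick. Suppose that $L$ is almost-commutative. Choose $k>\omega$ with $k\equiv1\pmod\omega$ such that $k>|E|$ for each virtually-singleton constituent $\{F\mid\pi_\Gamma(F)=E\}$ of $L$. For any contexts $R,C,D$ and forest $G$, compare $R(C^k(D(G)))$ with $R(D(C^k(G)))$. They have the same letter counts. Their projections on $\Gamma$ are equal if $C$ has no letter of $\Gamma$, and otherwise both are larger than $E$. So no constituent separates them, and neither does $L$. Thus $[C]^{\omega+1}=[C]^k$ commutes with $[D]$.
\end{proof}

The exponential dependence on $|H|$ in Lemma~\ref{lem:absorb} cannot be avoided:

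\begin{example}
Let $T_1=a(\epsilon)$ and $T_{i+1}=a(T_i+T_i)$. The language $\{T_k\}$ is virtually-singleton. The only forests that a context can complete to $T_k$ are $\epsilon$, the $T_i$ for $i\leq k$, and the $T_i+T_i$ for $i<k$. Hence $|H|\leq2k+1$. Yet $|T_k|_a=2^k-1$ and $a^\omega[T_k]\neq[T_k]$.
\end{example}

\paragraph{Hardness outside ZG.}
The neutral letter and the conjecture are used only in the next statement.

\begin{proposition}
\label{prp:hard}
Assume Conjecture~\ref{conj}. If a regular forest language $L$ has a neutral letter and dynamic membership in $O(1)$, then its vertical monoid $V$ is in ZG.
\end{proposition}

\begin{proof}
\emph{Step 1: maintaining products in $V$.} For each $v\in V$, choose a context $C_v$ that induces it, and nest all these contexts in a fixed order. Let $B_v$ be the result, with every letter outside $C_v$ replaced by the neutral letter. The contexts $B_v$ all have the same shape, and $[B_v]=v$. For each pair $v\neq v'$ in $V$, choose a forest $G$ with $v[G]\neq v'[G]$ and a context $R$ that distinguishes these two classes.

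Given a sequence $v_1,\dots,v_m$ over $V$, we maintain the membership in $L$ of the forest
\[
R(B_{v_1}(\cdots B_{v_m}(G)\cdots))
\]
for each of the constantly many chosen pairs $(R,G)$. These forests have size $O(m)$, and changing one $v_i$ takes $O(1)$ relabelings. By the choice of the pairs, the answers determine the product $v_1\cdots v_m$. If we keep a spare entry $1$ between consecutive entries, we can also \emph{probe} with any $y\in V$, that is, compute $v_1\cdots v_i\,y\,v_{i+1}\cdots v_m$ in constant time: write $y$ in the spare entry, read the product, and write back $1$.

Now fix $x,y\in V$, and let $e=x^\omega$.

\emph{Step 2: $e$ commutes with $y$.} Given bits $b_1,\dots,b_n$, maintain the sequence $e^{b_1},\dots,e^{b_n},e$, where $e^0=1$. Probing with $y$ after position $i$ returns $eye$ if one of $b_1,\dots,b_i$ is $1$, and $ye$ otherwise. If these two elements were distinct, we would solve prefix-$U_1$ in constant time. So $ye=eye$. The reversed sequence shows in the same way that $ey=eye$, and therefore $ey=ye$.

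\emph{Step 3: $x^{\omega+1}$ commutes with $y$.} For $k\in\mathbb Z$, let $g_k=x^{\omega+(k\bmod\omega)}$, so that $g_0=e$, $g_1=x^{\omega+1}$, and $g_kg_l=g_{k+l}$. Let $y_k=g_k\,y\,g_{-k}$. Since $g_l\,y_k\,g_{-l}=y_{k+l}$, we have $y_k=y_l$ iff $y_{k-l}=y_0$. Hence $\{k\mid y_k=y_0\}$ is a subgroup $d\mathbb Z$ of $\mathbb Z$, with $d\geq1$ as it contains $\omega$, and $y_k$ determines $k\bmod d$.

Given $b_1,\dots,b_n\in\{0,\dots,d-1\}$, maintain their sum $s$ and the sequence $g_{b_1},\dots,g_{b_n},g_{-s}$. An update changes at most two of its entries. Probing with $y$ after position $i$ returns $y_{b_1+\dots+b_i}$, which solves prefix-$\mathbb Z_d$ in constant time. By Theorem~\ref{thm:fs}, we must have $d=1$, so $g_1yg_{-1}=eye$. Multiplying on the right by $g_1$ gives $g_1ye=eyg_1$. As $ye=ey$ and $g_1e=eg_1=g_1$, this says that $g_1y=yg_1$.
\end{proof}

These reductions add only linear time to the preprocessing and use no bound on it. So if the conjecture is read with unrestricted preprocessing, then the lower bound holds with unrestricted preprocessing too. We can now conclude:

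\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the language is almost-commutative, apply Theorem~\ref{thm:upper}. If it has dynamic membership in $O(1)$, then its vertical monoid is in ZG by Proposition~\ref{prp:hard}, so it is almost-commutative by Theorem~\ref{thm:zg}.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusion}

We have reproved the conditional characterization of~\cite{ABJP}, its algebraic counterpart, and the general upper bound. Two questions raised in~\cite{ABJP} are not addressed by our arguments.

\paragraph{Languages without a neutral letter.}
Without a neutral letter, the contexts $C_v$ cannot be padded to a common shape, and some languages outside ZG do allow constant update time~\cite{ABJP}. A characterization would have to take into account which elements of $V$ can be realized on a given shape.

\paragraph{Intermediate complexities.}
For words, the languages that do not require time $\Omega(\log n/\log\log n)$ can be maintained in $O(\log\log n)$~\cite{AJP}. We do not know whether forest languages have a similar gap.

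\end{document}
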